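\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\aA}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Stochastic bidomain equations]{A short proof of global strong well-posedness for the stochastic bidomain equations with FitzHugh--Nagumo transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hieber, Hussein and Saal proved that the bidomain equations with FitzHugh--Nagumo transport and additive noise are globally strongly well-posed for data in the critical spaces $B^{d/q-1}_{q,p}(G)$, $d=2,3$. We give a short proof, which treats both dimensions and all exponents at once. It consists of one contraction argument in a time-weighted $L^{2d}$-space and one $H^1$-estimate. The additional hypotheses on the gating variable and on the noise in dimension three turn out to be unnecessary. We also determine the exact range of the time weights in the theorem.
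\end{abstract}

\maketitle

\section{Introduction}

The bidomain model describes the electrical excitation of cardiac tissue through an intracellular potential $u_i$, an extracellular potential $u_e$ and a gating variable $w$, see \cite{KS98}. With FitzHugh--Nagumo transport, current noise and no applied stimulus, it takes the form
\begin{equation}\tag{S-BDE}\label{SBDE}
\left\{
\begin{aligned}
\mathrm{d}u+\big(u(u-a)(u-1)+w-\nabla\cdot(a_1\nabla u_i)\big)\dd t&=h\dd W,\\
\mathrm{d}u+\big(u(u-a)(u-1)+w+\nabla\cdot(a_2\nabla u_e)\big)\dd t&=h\dd W,\\
\partial_tw+bw-cu&=0,\\
u_i-u_e&=u
\end{aligned}
\right.
\end{equation}
in $(0,\infty)\times G$, with $a_1\nabla u_i\cdot\nu=a_2\nabla u_e\cdot\nu=0$ on $\partial G$ and $(u,w)(0)=(v_0,w_0)$. Here $G\subset\R^d$, $d\in\{2,3\}$, is a bounded domain with outer normal $\nu$, the matrices $a_1,a_2$ are the conductivities, $0<a<1$, $b,c>0$, and $W$ is a cylindrical Wiener process.

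For the deterministic system, Colli Franzone and Savar\'e \cite{CS02} developed a variational theory. Bourgault, Coudi\`ere and Pierre \cite{BCP09} eliminated $u_i$ and $u_e$ by means of the nonlocal bidomain operator $\aA$. Giga and Kajiwara \cite{GK18} proved that $-\aA$ generates an analytic semigroup on the Lebesgue spaces. Hieber and Pr\"uss established the bounded $H^\infty$-calculus of $\aA$ and global well-posedness in critical spaces \cite{HP18,HP20}.

Weak solutions of the stochastic system were constructed in \cite{BK19,HMS20}. Global strong solutions for critical data are due to Hieber, Hussein and Saal \cite[Theorems 4.1 and 4.5]{HHS}; we always refer to the arXiv version of February 2020. Kapustyan, Misiats and Stanzhytskyi \cite{KMS} treat further ionic models for $d=2$ and smoother data. For $d=3$ we know of no proof other than that of \cite{HHS}, see also the overview in \cite{GMMP}.

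That proof combines stochastic maximal regularity with a nonautonomous version of the theory of critical spaces of \cite{PSW18}. The local theory is carried out in three ground spaces, and solutions are then moved from one to the next. Global existence follows from a Serrin-type criterion if $d=2$. If $d=3$, it follows from four successive a priori estimates, which end in $L^\infty(H^{2,2})$ and require $w_0\in H^{1,2}(G)$.

The purpose of this note is to prove the theorem more directly. After subtracting the stochastic convolution, we proceed in three steps.
\begin{enumerate}[(1)]
\item All the critical spaces in question embed into $B^{-1/2}_{2d,p}(G)$. Hence one contraction argument in a time-weighted $L^{2d}$-space produces the local solution for every $q$.
\item One convolution inequality places the nonlinearity in the spaces where linear theory gives the asserted regularity.
\item The existence time in (1) is controlled by $\|v\|_{L^{2d}}+\|w\|_{L^2}$, where $(v,w)$ is the remainder. Since $H^{1,2}\hookrightarrow L^{2d}$, an $H^1$-bound for $v$ suffices. Nothing has to be differentiated in space.
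\end{enumerate}
Only integrability of the stochastic convolution is used, and this follows from Burkholder's inequality. The only result about the bidomain operator that we import is the linear theorem of \cite{HP20}, on which \cite{HHS} rests as well. No result of \cite{HHS} is used.

The tools are classical. Step (1) is the method of Weissler \cite{Wei80} and Kato \cite{Kat84}; for Besov data and time-weighted integral norms compare Cannone \cite{Can97} and Farwig, Giga and Hsu \cite{FGH16}. The restarting argument in the uniqueness proof is that of Brezis \cite{Bre94} and Brezis and Cazenave \cite{BC96}. Subtracting the stochastic convolution is standard \cite{DPZ92}. The multipliers $v$ and $\partial_tv$ in step (3) appear in \cite[Lemmas 4.3 and 4.8]{HHS}; we close the second estimate differently, so that the noise need not be bounded in space.

The result is Theorem~\ref{thm:main}. It covers all data and all noises admitted in \cite{HHS}. For some parameters, the printed statements in \cite{HHS} claim more integrability at $t=0$ than is true, even for $h=0$. Theorem~\ref{thm:main} gives these assertions for exactly those parameters for which they hold, as we verify in Subsection~\ref{sec:sharp}.

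\section{Preliminaries}

Throughout,
\[
d\in\{2,3\},\qquad 2\le p<\infty,\qquad 2\le q\le 2d,\qquad m:=\tfrac{2d}{3},\qquad X_c:=B^{d/q-1}_{q,p}(G).
\]
We write $\|\cdot\|_\rho$ for the norm of $L^\rho=L^\rho(G)$, and $L^P_*$ for $L^P$ with respect to the measure $\mathrm{d}t/t$. For $1/p<\mu\le1$, the space $L^p_\mu$ consists of all $g$ with $t^{1-\mu}g\in L^p$, that is, $t^{1-\mu+1/p}g\in L^p_*$. The space $H^{1,p}_\mu$ consists of all $g$ with $g,\partial_tg\in L^p_\mu$. Constants $C$ may depend on an upper bound $T$ for the time.

\subsection{The bidomain operator and equation}

We make the same assumption as \cite{HP20,HHS}.

\smallskip\noindent
\textbf{Assumption (BD):} $\partial G$ is of class $C^{1,1}$, the matrices $a_1,a_2\in W^{1,\infty}(G;\R^{d\times d})$ are symmetric and uniformly positive definite, and $a_2\nu$ is at each point of $\partial G$ a multiple of $a_1\nu$.
\smallskip

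For $1<\rho<\infty$ put $H^{2,\rho}_N:=\{u\in H^{2,\rho}(G):a_1\nabla u\cdot\nu=0\text{ on }\partial G\}$. Let $A_k=-\nabla\cdot(a_k\nabla)$ act on the functions in $H^{2,\rho}_N$ with mean zero. The bidomain operator is $\aA=(A_1^{-1}+A_2^{-1})^{-1}$, extended by zero on the constants. Its realizations for different $\rho$ are consistent, and it is self-adjoint and nonnegative in $L^2$.

\begin{proposition}[Hieber and Pr\"uss \cite{HP20}]
For $1<\rho<\infty$, the operator $1+\aA$ in $L^\rho$ has domain $H^{2,\rho}_N$ and a bounded $H^\infty$-calculus of angle $0$.
\end{proposition}

Put $S(t):=e^{-t\aA}$ and $(S*g)(t):=\int_0^tS(t-\sigma)g(\sigma)\dd\sigma$. Let $H^{-1,\rho}:=(H^{1,\rho'})^*$ and $B^\beta_{\rho,P}:=(H^{-1,\rho},H^{1,\rho})_{(1+\beta)/2,P}$ for $|\beta|<1$. For $\beta>1/\rho-1$ these are the usual Besov spaces on $G$. We use the following standard consequences, see \cite[Chapter V]{Ama95}, \cite[Section 1.14.5]{Tri78} and \cite{PS04}.

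\begin{enumerate}
\item[(L1)] $S$ is analytic on $L^\rho$, the domain of $\aA^{1/2}$ is $H^{1,\rho}$, and
\[
\|S(t)x\|_\rho\le Ct^{-\frac d2(\frac1k-\frac1\rho)_+}\|x\|_k,\qquad 0<t\le T,\quad 1<k,\rho<\infty.
\]
\item[(L2)] For $1<P<\infty$, $S$ is strongly continuous on $B^\beta_{\rho,P}$. If $0<\beta<1$, then $x\in H^{-1,\rho}$ lies in $B^{-\beta}_{\rho,P}$ if and only if $t^{\beta/2}S(t)x\in L^P_*(0,T;L^\rho)$, with equivalent norms.
\item[(L3)] Let $(X_0,X_1)$ be $(L^\rho,H^{2,\rho}_N)$ or $(H^{-1,\rho},H^{1,\rho})$, let $1/p<\mu\le1$, and put $X_{\mu,p}:=(X_0,X_1)_{\mu-1/p,p}$. If $x\in X_{\mu,p}$ and $g\in L^p_\mu(0,T;X_0)$, then
\[
Sx+S*g\in H^{1,p}_\mu(0,T;X_0)\cap L^p_\mu(0,T;X_1)\hookrightarrow C([0,T];X_{\mu,p}),
\]
and this function is the unique solution of $\partial_tv+\aA v=g$, $v(0)=x$ in this class.
\end{enumerate}
We write $B^{2-2/p}_{q,p,N}:=(L^q,H^{2,q}_N)_{1-1/p,p}$. Sobolev's embedding gives
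\begin{equation}\label{eq:sob}
B^{1/2}_{m,p}=B^{d/m-1}_{m,p}\hookrightarrow X_c\hookrightarrow B^{d/\rho-1}_{\rho,p}\hookrightarrow B^{d/\rho-1}_{\rho,3p},\qquad q\le\rho<\infty.
\end{equation}

With $U=(u,w)^T$ and $\varphi(u):=-u^3+(a+1)u^2$, system \eqref{SBDE} becomes
\begin{equation}\label{eq:U}
\mathrm{d}U+AU\dd t=\begin{pmatrix}\varphi(u)\\0\end{pmatrix}\mathrm{d}t+\begin{pmatrix}h\\0\end{pmatrix}\mathrm{d}W,\qquad A:=\begin{pmatrix}\aA+a&1\\-c&b\end{pmatrix}.
\end{equation}

\subsection{A convolution inequality}

Put $\alpha(\rho):=\frac12-\frac d{2\rho}$, and let $Y^\rho_\tau$ and $M_\tau$ be the Banach spaces with norms
\[
\|v\|_{Y^\rho_\tau}:=\|t^{\alpha(\rho)}v\|_{L^{3p}_*(0,\tau;L^\rho)},\qquad
\|g\|_{M_\tau}:=\|t^{3/4}g\|_{L^p_*(0,\tau;L^m)}.
\]
The solution will be constructed in $Y_\tau:=Y^{2d}_\tau$, where the weight is $t^{1/4}$. H\"older's inequality yields
\begin{equation}\label{eq:holder}
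\begin{gathered}
\|v_1v_2v_3\|_{M_\tau}\le\|v_1\|_{Y_\tau}\|v_2\|_{Y_\tau}\|v_3\|_{Y_\tau},\qquad \|1\|_{Y_\tau}=C\tau^{1/4},\\
\|v\|_{L^1(0,\tau;L^{2d})}\le C\tau^{3/4}\|v\|_{Y_\tau},\qquad
\|g\|_{M_\tau}\le C\tau^{3/4}\|g\|_{L^\infty(0,\tau;L^2)},
\end{gathered}
\end{equation}
and $M_\tau\hookrightarrow L^1(0,\tau;L^m)$. Since $\frac14-\frac1{3p}\ge\frac1{12}$, we also have
\begin{equation}\label{eq:zY}
\|z\|_{Y_\tau}\le\tau^{1/12}\|z\|_{L^{3p}(0,\tau;L^{2d})},\qquad\tau\le1.
\end{equation}
By \eqref{eq:sob} and (L2),
\begin{equation}\label{eq:free}
\|Sv_0\|_{Y^\rho_T}\le C\|v_0\|_{X_c}\qquad\text{if }q\le\rho<\infty\text{ and }\rho>d.
\end{equation}

\begin{lemma}\label{lem:conv}
Let $m\le\rho\le6d$, $P\in\{p,3p\}$ and $0<\tau\le T$. Then, with $C$ independent of $\tau$,
\[
\|t^{\alpha(\rho)}S*g\|_{L^P_*(0,\tau;L^\rho)}\le C\|g\|_{M_\tau},\qquad\|(S*g)(\tau)\|_2\le C\|g\|_{M_\tau}.
\]
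\end{lemma}

\begin{proof}
Put $\kappa:=\frac34-\frac d{2\rho}\in[0,\frac23]$. By (L1),
\[
t^{\alpha(\rho)}\|(S*g)(t)\|_\rho\le C\int_0^t\Big(1-\frac\sigma t\Big)^{-\kappa}\Big(\frac\sigma t\Big)^{1/4}\sigma^{3/4}\|g(\sigma)\|_m\,\frac{\mathrm{d}\sigma}\sigma.
\]
In the variable $\log t$, this is a convolution on $\R$ with $K(x)=(1-e^{-x})^{-\kappa}e^{-x/4}\mathbf 1_{x>0}$. As $K\in L^1$, the case $P=p$ follows. Since $\kappa\le1-\frac2{3p}$, we have $K(x)\le C|x|^{-1+2/(3p)}$, and the case $P=3p$ is the Hardy--Littlewood--Sobolev inequality. For $\rho=2$ we have $\kappa\le\frac14$, hence $K\in L^{p'}$. H\"older's inequality and $\alpha(2)\le0$ give the last estimate.
\end{proof}

\subsection{The stochastic convolution}

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $\cH$, with respect to a complete filtration on a probability space $\Omega$.

\smallskip\noindent
\textbf{Assumption (Noise):} There are $r,s\in[2,\infty)$ such that $h$ is progressively measurable, $h\in L^s(0,T;L^r(G;\cH))$ almost surely for all $T>0$, and
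\[
\frac d2\Big(\frac1r-\frac1{3q}\Big)_++\frac1s\le\frac12.
\]

\begin{remark}\label{rem:S}
Assumption (S) of \cite{HHS} implies (Noise). It requires $r\ge q$ and $h\in L^s(\Omega\times\R_+;L^r(G;\cH))$, and it has two cases. In case (i), $\frac d{3q}+\frac1s\le\frac12$, which gives the inequality above. In case (ii), $\aA^{1/2}h$ lies in the same space as $h$. The operator $(1+\aA^{1/2})^{-1}$ maps $L^r$ into $H^{1,r}\hookrightarrow L^{3q}$, and bounded operators between Lebesgue spaces extend to $\cH$-valued functions. So (Noise) holds with $3q$ in place of $r$.
\end{remark}

Let $Z(t)=(z(t),\zeta(t))^T:=\int_0^te^{-(t-\sigma)A}(h(\sigma),0)^T\dd W(\sigma)$.

\begin{lemma}\label{lem:z}
Assume (Noise) and put $\theta:=1/s$. Then almost surely
\begin{equation}\label{eq:z}
z\in L^{3p}(0,T;L^{3q})\cap L^{2/\theta}(0,T;L^{6/(1-\theta)})\qquad\text{for all }T>0.
\end{equation}
\end{lemma}

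\begin{proof}
By stopping, we may assume that $\|h\|_{L^s(0,T;L^r(G;\cH))}$ is bounded on $\Omega$. Let $z_0(t):=\int_0^tS(t-\sigma)h(\sigma)\dd W(\sigma)$, let $\rho\ge2$ and $\eta\ge s$, and put $\kappa:=\frac d2(\frac1r-\frac1\rho)_+$. Burkholder's inequality in $L^\rho$ bounds $\E\|\int\Phi\dd W\|_\rho^\eta$ by $C\,\E(\int\|\Phi\|^2_{L^\rho(G;\cH)}\dd\sigma)^{\eta/2}$, see \cite{NVW07}. Together with (L1), it gives
\[
\E\int_0^T\|z_0(t)\|_\rho^\eta\dd t\le C\,\E\int_0^T\Big(\int_0^t(t-\sigma)^{-2\kappa}\|h(\sigma)\|^2_{L^r(G;\cH)}\dd\sigma\Big)^{\eta/2}\mathrm{d}t.
\]
By Young's inequality, this is finite if $\kappa+\frac1s<\frac12+\frac1\eta$. The condition holds for $(\eta,\rho)=(\max\{3p,s\},3q)$. It also holds for $(\eta,\rho)=(2/\theta,6/(1-\theta))$, because then $\frac1\rho\ge\frac1{3q}-\frac\theta6$ and so $\kappa+\frac1s\le\frac12+\frac\theta4$.

Finally, $Q:=A-\operatorname{diag}(\aA,0)$ is a constant matrix, so $e^{-tA}$ is a $C_0$-semigroup on $L^\rho\times L^\rho$. With $Z_0:=(z_0,0)^T$, variation of constants and the stochastic Fubini theorem give $Z(t)=Z_0(t)-\int_0^te^{-(t-\sigma)A}QZ_0(\sigma)\dd\sigma$. Hence $Z$ is as integrable as $Z_0$.
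\end{proof}

\section{Local existence}\label{sec:local}

As in \cite{HHS}, a \emph{pathwise solution} of \eqref{eq:U} is a process $U=V+Z$ for which $V=(v,w)^T$ almost surely solves
\begin{equation}\label{eq:V}
\begin{aligned}
\partial_tv+\aA v&=\varphi(v+z)-av-w,&v(0)&=v_0,\\
\partial_tw&=cv-bw,&w(0)&=w_0.
\end{aligned}
\end{equation}
We now fix a function $z$ satisfying \eqref{eq:z} for some $\theta\in(0,1)$, and data $(v_0,w_0)\in X_c\times L^q$. For $v\in Y_\tau$ put
\begin{equation}\label{eq:w}
w(t):=e^{-bt}w_0+c\int_0^te^{-b(t-\sigma)}v(\sigma)\dd\sigma,\qquad\cN(v):=\varphi(v+z)-av-w.
\end{equation}
By \eqref{eq:holder} and \eqref{eq:zY}, we have $w\in C([0,\tau];L^q)$ and $\cN(v)\in M_\tau$. We call $v\in Y_\tau$ a \emph{mild solution} on $(0,\tau)$ if $v=Sv_0+S*\cN(v)$.

\subsection{Mild solutions}

The quantity
\[
\eps(\tau):=\|Sv_0\|_{Y_\tau}+\|z\|_{Y_\tau}+\tau^{1/4}(1+\|w_0\|_2)
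\]
tends to $0$ as $\tau\to0$, by \eqref{eq:zY}, \eqref{eq:free} and dominated convergence.

\begin{proposition}\label{prop:local}
There is $\eps_0\in(0,1]$, independent of $v_0$, $w_0$ and $z$, with the following property. If $\eps(\tau)\le\eps_0$, then there is a mild solution on $(0,\tau)$ with $\|v\|_{Y_\tau}\le2\eps(\tau)$ and $\|\cN(v)\|_{M_\tau}\le C\eps(\tau)^3$.
\end{proposition}

\begin{proof}
Let $\eps=\eps(\tau)\le1$, so that $\tau\le1$. We have
\[
|\varphi(u_1)-\varphi(u_2)|+a|u_1-u_2|\le C(1+u_1^2+u_2^2)|u_1-u_2|.
\]
For $\|v_1\|_{Y_\tau},\|v_2\|_{Y_\tau}\le2\eps$, it therefore follows from \eqref{eq:holder} that
\[
\|\cN(0)\|_{M_\tau}\le C\eps^3,\qquad\|\cN(v_1)-\cN(v_2)\|_{M_\tau}\le C\eps^2\|v_1-v_2\|_{Y_\tau}.
\]
By Lemma~\ref{lem:conv} with $\rho=2d$, the map $v\mapsto Sv_0+S*\cN(v)$ is a contraction of the closed ball of radius $2\eps$ in $Y_\tau$ into itself once $\eps$ is small.
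\end{proof}

\subsection{From mild to strong}

\begin{proposition}\label{prop:reg}
Let $v$ be a mild solution on $(0,T)$. Then $(v,w)$ solves \eqref{eq:V} and has the following properties.
\begin{enumerate}[\rm(i)]
\item $(v,w)\in C([0,T];X_c\times L^q)$, and for every $\delta\in(0,T)$
\[
v\in H^{1,p}(\delta,T;L^q)\cap L^p(\delta,T;H^{2,q}_N)\cap C([\delta,T];B^{2-2/p}_{q,p,N}).
\]
\item Let $\mu\in(\frac1p,1]$ and $\mu\le\frac1p+\frac d{2q}$, the last inequality being strict if $d=q=2$. Then
\[
v\in H^{1,p}_\mu(0,T;H^{-1,q})\cap L^p_\mu(0,T;H^{1,q}),\qquad w\in H^{1,p}_\mu(0,T;L^q).
\]
\item If $\frac2p+\frac dq\ge1$, then $w\in H^{1,p}(0,T;L^q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\cN=\cN(v)\in M_T$ and $y=S*\cN$. Lemma~\ref{lem:conv} and \eqref{eq:free} give
\begin{equation}\label{eq:allrho}
v\in Y^\rho_T\qquad\text{if }q\le\rho\le6d\text{ and }\rho>d.
\end{equation}
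Moreover, since $w$ is bounded in $L^q$,
\begin{equation}\label{eq:Nk}
\|\cN(t)\|_k\le C\big(1+\|v(t)\|_{3k}^3+\|z(t)\|_{3q}^3\big),\qquad1<k\le q.
\end{equation}

(i) We have $M_T=L^p_{1/4+1/p}(0,T;L^m)$. By (L3), $v$ solves the equation for $t>0$, and $y\in C([0,T];B^{1/2}_{m,p})$. Thus $v\in C([0,T];X_c)$ by \eqref{eq:sob} and (L2). Next, \eqref{eq:allrho} with $\rho=3q$ and \eqref{eq:Nk} with $k=q$ show that $v,\cN\in L^p(\delta,T;L^q)$ for all $\delta>0$. If $\chi(t)$ is smooth and vanishes near $0$, then $\chi v=S*(\chi\cN+\chi'v)$. Now apply (L3) in $L^q$ with $\mu=1$.

(ii) Define $k>1$ by $\frac1k=\frac1q+\frac1d$, unless $d=q=2$. In that case choose $k\in(1,\frac43]$ with $\frac1k\ge\frac12+\mu-\frac1p$. In both cases
\[
L^k\hookrightarrow H^{-1,q},\qquad q\le3k\le2d,\qquad3k>d,\qquad3\alpha(3k)=\tfrac32-\tfrac d{2k}\le1-\mu+\tfrac1p.
\]
So \eqref{eq:allrho} with $\rho=3k$ and \eqref{eq:Nk} give $\cN\in L^p_\mu(0,T;H^{-1,q})$. Since $X_c\hookrightarrow B^{2\mu-2/p-1}_{q,p}$, the claim for $v$ is (L3) in $H^{-1,q}$. The claim for $w$ follows from $\partial_tw=cv-bw$.

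(iii) We have to show that $v\in L^p(0,T;L^q)$. The hypothesis means $\alpha(q)\le1/p$. So $y\in L^p(0,T;L^q)$ by Lemma~\ref{lem:conv} with $\rho=q$ and $P=p$. Also $X_c\hookrightarrow B^{-\beta}_{q,p}$ for $\beta=\min\{\frac2p,\frac12\}$, so $Sv_0\in L^p(0,T;L^q)$ by (L2).
\end{proof}

\subsection{Uniqueness}

We call $(v,w)$ a \emph{weak solution} on $(0,T)$ if
\[
(v,w)\in C([0,T];X_c\times L^q),\qquad v\in H^{1,2}_{\rm loc}((0,T);H^{-1,2})\cap L^2_{\rm loc}((0,T);H^{1,2}),
\]
$w$ is locally absolutely continuous in $L^2$, and \eqref{eq:V} holds for almost all $t$. As $H^{1,2}\hookrightarrow L^6$, the right-hand side of \eqref{eq:V} lies in $L^2$ for almost all $t$. Mild solutions are weak solutions by Proposition~\ref{prop:reg}(i).

\begin{proposition}\label{prop:unique}
There is at most one weak solution on $(0,T)$.
\end{proposition}

\begin{proof}
For two weak solutions put $D:=\|v_1-v_2\|_2^2+c^{-1}\|w_1-w_2\|_2^2$. By the Lions--Magenes lemma, $v_1$ and $v_2$ are continuous in $L^2$ on $(0,T)$, and $D$ may be differentiated by testing the equations. The coupling terms cancel, and $\varphi'$ is bounded above. Hence $D'\le CD$, and so
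\begin{equation}\label{eq:mono}
D(0+)=0\quad\Longrightarrow\quad D\equiv0.
\end{equation}
By Lemma~\ref{lem:conv}, every mild solution satisfies
\begin{equation}\label{eq:L2}
\|v(t)-S(t)v_0\|_2\to0\qquad(t\to0).
\end{equation}
It thus suffices to show that a weak solution $(v,w)$ is mild on some interval $(0,\tau)$.

Let $\eps_\delta(\tau)$ be the quantity $\eps(\tau)$ for the data $v(\delta)$, $w(\delta)$ and $z(\delta+\cdot)$. By \eqref{eq:zY} and \eqref{eq:free},
\[
\eps_\delta(\tau)\le\|Sv_0\|_{Y_\tau}+C\|v(\delta)-v_0\|_{X_c}+C\tau^{1/12},\qquad\tau\le1.
\]
So there is $\tau<T/2$ with $\eps_\delta(\tau)\le\eps_0$ for all $\delta\in(0,\tau)$. Let $v^\delta$ be the mild solution for these data from Proposition~\ref{prop:local}. Since $v(\delta)\in L^2$, \eqref{eq:L2} shows that $v^\delta(t)\to v(\delta)$ in $L^2$ as $t\to0$. By \eqref{eq:mono}, $v(\delta+\cdot)=v^\delta$ on $(0,\tau)$. Hence $\|v(\delta+\cdot)\|_{Y_\tau}\le2\eps_0$, and Fatou's lemma gives $v\in Y_\tau$. Consequently $w$ is given by \eqref{eq:w}, and $\cN(v)\in L^1(0,\tau;L^m)$. Letting $\delta\to0$ in
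\[
v(t)=S(t-\delta)v(\delta)+\int_\delta^tS(t-\sigma)\cN(v)(\sigma)\dd\sigma
\]
shows that $v$ is mild on $(0,\tau)$.
\end{proof}

\section{Global existence for $d=2$ and $d=3$}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, $p\in[2,\infty)$ and $q\in[2,2d]$, and assume (BD) and (Noise). Then almost surely, for all $T>0$ and all
\[
(v_0,w_0)\in B^{d/q-1}_{q,p}(G)\times L^q(G),
\]
equation \eqref{eq:V} has a solution $V=(v,w)^T$ on $(0,T)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $V\in C([0,T];B^{d/q-1}_{q,p}\times L^q)$, and for every $\delta\in(0,T)$
\[
v\in H^{1,p}(\delta,T;L^q)\cap L^p(\delta,T;H^{2,q}_N)\cap C([\delta,T];B^{2-2/p}_{q,p,N}).
\]
\item For every $\mu\in(\frac1p,1]$ with $\mu\le\frac1p+\frac d{2q}$, the last inequality being strict if $d=q=2$,
\[
v\in H^{1,p}_\mu(0,T;H^{-1,q})\cap L^p_\mu(0,T;H^{1,q}),\qquad w\in H^{1,p}_\mu(0,T;L^q).
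\]
\item If $\frac2p+\frac dq\ge1$, then $w\in H^{1,p}(0,T;L^q)$.
\end{enumerate}
The solution is unique among all weak solutions. The process $U=V+Z$ is adapted, and it is the unique global pathwise solution of \eqref{eq:U}.
\end{theorem}

\begin{remark}
By Remark~\ref{rem:S}, the hypotheses of \cite[Theorems 4.1 and 4.5]{HHS} imply ours. For $d=3$ we need neither $w_0\in H^{1,2}(G)$ nor $r\ge6$. Every solution in the regularity class of those theorems is a weak solution, whatever the value of $\mu$, so our uniqueness statement contains theirs. The condition in (iii) is assumed in \cite{HHS} for $d=2$. It is omitted there for $d=3$, as is the restriction on $\mu$ in (ii). Subsection~\ref{sec:sharp} shows that neither can be omitted.
\end{remark}

In the next lemma, $z$, $v_0$ and $w_0$ are as in Section~\ref{sec:local}.

\begin{lemma}[A priori bound]\label{lem:apriori}
Let $0<\delta<T_*<\infty$, and let $v$ be a mild solution on $(0,T)$ for every $T<T_*$. Then
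\[
\sup_{\delta\le t<T_*}\big(\|v(t)\|_6+\|w(t)\|_2\big)<\infty.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:reg}(i), on compact subintervals of $(0,T_*)$ the function $v$ lies in $H^{1,2}(L^2)\cap L^2(H^{2,2}_N)\hookrightarrow C(H^{1,2})$. This justifies the computations below. Put $\xi:=1+|z|$, so that $\xi\in L^6((0,T_*)\times G)$, and write the equation as
\[
\partial_tv+\aA v+v^3=R-w,\qquad R:=\varphi(v+z)+v^3-av,\qquad|R|\le C(v^2\xi+\xi^3).
\]
The energy
\[
E:=1+\|\aA^{1/2}v\|_2^2+\tfrac12\|v\|_4^4
\]
satisfies $\|v\|_6^2\le C\|v\|^2_{H^{1,2}}\le CE$.

Test the two equations with $v$ and $w/c$. The coupling terms cancel, and Young's inequality gives $\langle R,v\rangle\le\frac12\|v\|_4^4+C\|\xi\|_4^4$. Thus
\[
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\big(\|v\|_2^2+c^{-1}\|w\|_2^2\big)+E\le1+C\|\xi\|_4^4.
\]
So $\|w\|_2$ is bounded and $E$ is integrable on $(\delta,T_*)$.

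Testing with $\partial_tv$ gives
\[
E'=2\langle R-w-\partial_tv,\partial_tv\rangle\le\tfrac12\|R-w\|_2^2\le C\big(\|v^2\xi\|_2^2+\|\xi\|_6^6+\|w\|_2^2\big).
\]
Let $\rho:=6/(1-\theta)$, so that $\frac1\rho+\frac{2\theta}4+\frac{2-2\theta}6=\frac12$. By the inequalities of H\"older and Young,
\[
\|v^2\xi\|_2^2\le\|\xi\|_\rho^2\|v\|_4^{4\theta}\|v\|_6^{4-4\theta}\le C\|\xi\|_\rho^2E^{2-\theta}\le C\big(\|\xi\|_\rho^{2/\theta}+E\big)E.
\]
As $E\ge1$, we obtain
\[
(\log E)'\le C\big(E+\|\xi\|_\rho^{2/\theta}+\|\xi\|_6^6+\|w\|_2^2\big).
\]
The right-hand side is integrable on $(\delta,T_*)$ by the first step and \eqref{eq:z}. Hence $E$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a path for which \eqref{eq:z} holds. Let $T_*$ be the supremum of all $T$ such that a mild solution exists on $(0,T)$. Then $T_*>0$ by Proposition~\ref{prop:local}. By Proposition~\ref{prop:unique}, these solutions are restrictions of a single function $v$.

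Suppose that $T_*<\infty$. For $t_0\in[T_*/2,T_*)$, let $\eps_{t_0}(\tau)$ be the quantity $\eps(\tau)$ for the data $v(t_0)$, $w(t_0)$ and $z(t_0+\cdot)$. We have $\|Sv(t_0)\|_{Y_\tau}\le C\tau^{1/4}\|v(t_0)\|_{2d}$ and $2d\le6$. So Lemma~\ref{lem:apriori} and \eqref{eq:zY} give $\eps_{t_0}(\tau)\le C\tau^{1/12}$ for $\tau\le1$, with $C$ independent of $t_0$. Proposition~\ref{prop:local} therefore provides a mild solution on $(t_0,t_0+\tau)$, with $\tau>0$ independent of $t_0$. By Proposition~\ref{prop:unique}, it agrees with $v$ where both are defined. For $t_0>T_*-\tau$ it continues $v$ as a mild solution beyond $T_*$, a contradiction. Hence $T_*=\infty$. Propositions~\ref{prop:reg} and \ref{prop:unique} give (i)--(iii) and uniqueness.

It remains to check adaptedness. For each $t$, the map $z|_{(0,t)}\mapsto v|_{(0,t)}$ from the space in \eqref{eq:z} to $Y_t$ has closed graph, because both sides of the integral equation are continuous in $(v,z)$. A map between Polish spaces with closed graph is Borel \cite[Theorem 14.12]{Kec95}. By the integral equation and \eqref{eq:w}, $V(t)$ is thus a Borel function of $z|_{(0,t)}$.
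\end{proof}

\subsection{The conditions in (ii) and (iii) are necessary}\label{sec:sharp}

This subsection is not needed for the proof. Let $h=0$ and $w_0=0$, which is admissible in \cite{HHS}. Let $v$ be the solution from Theorem~\ref{thm:main}, and put $y=v-Sv_0$.

\smallskip\noindent
(a) \emph{The case $\mu>\frac1p+\frac d{2q}$.} By the embedding in (L3), the regularity in (ii) forces $v_0\in B^{2\mu-2/p-1}_{q,p}$. This is a proper subspace of $X_c$.

\smallskip\noindent
(b) \emph{The case $\frac2p+\frac dq<1$.} Here $p>4$ and $q>d$. Suppose that $w\in H^{1,p}(0,T;L^q)$, so that $v\in L^p(0,T;L^q)$. For $\frac1k=\frac1q+\frac1d$ we have $\|\cN(v)\|_k\le C(1+\|v\|_q\|v\|_{2d}^2)$. Hence $t^{1/2+1/p}\|\cN(v)\|_k\in L^{3p/5}_*$. As in Lemma~\ref{lem:conv}, $t^{1/p}\|y\|_q$ is bounded by the convolution of this function with $C(1-e^{-x})^{-1/2}e^{-(1/2-1/p)x}\mathbf 1_{x>0}$. This kernel lies in $L^n$ for $1\le n<2$. Young's inequality with $\frac1n=1-\frac2{3p}$ gives $y\in L^p(0,T;L^q)$, and so $Sv_0\in L^p(0,T;L^q)$. By (L2), $v_0$ lies in the proper subspace $B^{-2/p}_{q,p}$ of $X_c$.

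\smallskip\noindent
(c) \emph{The case $d=q=2$ and $\mu=\frac1p+\frac12$.} Let $G$ be the unit disc and $a_1=a_2=2I$, so that $\aA$ is the negative Neumann Laplacian. Put
\[
\ell_j:=2^{8j},\qquad\lambda_j:=e^{-\ell_j},\qquad v_0:=\sum_{j\ge1}2^{-j}\lambda_j^{-1}\mathbf 1_{\{|x|<\lambda_j\}}\in L^2\hookrightarrow X_c.
\]
The bound $\|Sx\|_{Y_\tau}\le C\min\{\|x\|_2,\tau^{1/4}\|x\|_4\}$, applied to each summand, gives $\eps(\lambda_j^2)\le C2^{-j}$. By Proposition~\ref{prop:local} and Lemma~\ref{lem:conv} with $\rho=3$, the norm of $t^{1/2}\|y\|_3^3$ in $L^p_*(0,\lambda_j^2)$ is at most $C2^{-9j}$ for large $j$.

We have $Sv_0\ge0$. Comparison with the Dirichlet heat flow on $\{|x|<2\lambda_j\}$ and scaling show that $S(t)v_0\ge c_02^{-j}\lambda_j^{-1}$ for $|x|<\lambda_j$ and $t<\lambda_j^2$, with a constant $c_0>0$. Pointwise, $v^3\ge\frac14(Sv_0)^3-|y|^3$. Test $v^3$ with $\psi_j:=\min\{\log(1/|x|),\ell_j\}$, for which $\|\psi_j\|_{H^{1,2}}\le C\ell_j^{1/2}$. This gives
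\[
C\|v(t)^3\|_{H^{-1,2}}\ge\ell_j^{1/2}\big(c_12^{-3j}\lambda_j^{-1}-\|y(t)\|_3^3\big),\qquad t<\lambda_j^2,
\]
with $c_1>0$. Multiplying by $t^{1/2}$ and taking the norm of $L^p_*(0,\lambda_j^2)$, we find, with $c_2>0$,
\[
\|v^3\|_{L^p_\mu(0,T;H^{-1,2})}\ge2^{4j}\big(c_22^{-3j}-C2^{-9j}\big)\to\infty\qquad(j\to\infty).
\]
On the other hand, $v^2\in L^p_\mu(0,T;L^{3/2})$ by \eqref{eq:allrho} with $\rho=3$, and $L^{3/2}\hookrightarrow H^{-1,2}$. If $v$ had the regularity in (ii), the equation would give $v^3\in L^p_\mu(0,T;H^{-1,2})$, a contradiction.

\end{document}
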